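\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\df}{df}

\title{Moderate deviations for subgraph counts\\ in sparse uniform random graphs}
\author{Claude}
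\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of Gaussian moderate deviations for the number of
copies of a fixed graph in the uniform random graph $G(n,m)$. The result holds
for every graph of maximum degree at least two and at every sparse density above
its appearance threshold. It extends the asymptotic rate of Goldschmidt,
Griffiths and Scott to all sparse densities, a problem which they left open.
Beyond the Gaussian range, and up to deviations of the order of the mean, we find
the logarithm of the upper tail up to constant factors. Both results follow from
a general theorem for positive polynomials whose linear part has been removed.
Its proof combines a second-order Stein identity with the truncated exponential
function of Liu and Zhang and a recursive inequality.

\medskip\noindent
\textit{MSC2020:} Primary 60F10; secondary 05C80, 60C05.

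\noindent
\textit{Keywords:} Stein's method, moderate deviation, subgraph count, uniform
random graph, Stein identity.
\end{abstract}

\section{Introduction}

Moderate deviation theorems describe tail probabilities between the scale of the
central limit theorem and that of the law of large numbers. Let $S_n$ be a sum of
$n$ i.i.d.\ random variables with mean zero, variance one and a finite
exponential moment. The theorem of \citet{Cra} gives
\[
 \log\PP(S_n\ge x\sqrt n)\sim-x^2/2\qquad\text{for }1\ll x\ll\sqrt n .
\]
For a nonlinear statistic the Gaussian rate usually fails earlier, because a
small set of coordinates can produce the deviation at a lower cost. One then
wants to know where it fails and what replaces it.

We answer these questions for the number $X_H$ of copies of a fixed graph $H$ in
$G(n,m)$, the uniform random graph with $n$ vertices and $m$ edges. Write
$p=m/\binom n2$. Asymptotic normality in this model goes back to \citet{Jan94}.
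For $p$ bounded away from $0$ and $1$, \citet*{GGS} obtained the Gaussian rate
up to $o(\sqrt n)$ standard deviations, and the order of the exponent for larger
deviations. Their theorem reaches only part of the sparse regime, and they left
open the problem of finding the asymptotic rate at all sparse densities.
\citet*{AOG} found the exponent up to a constant factor, provided that it is at
least $3\log n$, for two graphs: the triangle when
$p\ge Cn^{-1/2}(\log n)^{1/2}$, and the path of length two when
$p\ge2n^{-1}\log n$. Lower tails for cycles and triangles were studied by
\citet*{NRS} and \citet*{ADG}. In Theorem~\ref{thm:mdp} we give a necessary and
sufficient condition for the Gaussian rate, for general $H$ and all sparse
densities. In Theorem~\ref{thm:order} we find the order of the upper tail
exponent at all larger deviations up to the mean.

More is known for the binomial graph $G(n,p)$. See \citet{DE} and \citet*{FMN}
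for moderate deviations, and \citet*{JOR}, \citet{SW}, \citet*{HMS} and
\citet{CHMS} for deviations of the order of the mean. Tail bounds for that model
do not answer our questions. Unless $p$ is small, the fluctuations of $X_H$ in
$G(n,p)$ come from those of the number of edges. Fixing this number removes the
leading term, and a deviation that is typical in $G(n,p)$ can be extremely rare
in $G(n,m)$.

The proofs of \citet{GGS} and \citet{AOG} rest on martingale inequalities. We
use instead the approach that \citet{LZ} developed for locally dependent sums.
They test a Stein identity against a smoothly truncated exponential function
$\Psi$, bound each error term relative to $\E\Psi$, and absorb the terms that
reproduce the unknown quantity by solving a recursive inequality. The truncation
suits subgraph counts, whose true exponential moments are dominated by dense
graphs of negligible probability.

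Two further steps are needed. The first is to capture the cancellation caused by
fixing the number of edges. If $Y$ is the normalized count in $G(n,p)$ with its
constant and linear parts removed, then
\begin{equation}\label{eq:stein}
 \E\{Yg\}=\sum_{e\ne f}\E\{T_{ef}\,\partial_e\partial_fg\}
\end{equation}
for every function $g$ of the edges, with a nonnegative kernel $T_{ef}$. For
$g=\Psi(Y)$, the main error in \eqref{eq:stein} is a Dirichlet form, which
satisfies an identity of the same kind. This gives a recursive inequality. The
second step is to bound, without losing a logarithm, the probability that a small
set of edges supports many copies of a subgraph of $H$.

Section~\ref{sec:main} states the results for subgraph counts, and
Section~\ref{sec:general} states the general theorem. The latter is proved in
Section~\ref{sec:pfgeneral} and the former in Section~\ref{sec:pfmain}. The
combinatorial estimates are in the appendices.

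\section{Moderate deviations for subgraph counts}\label{sec:main}

Fix a graph $H$ with no isolated vertices and with maximum degree at least two.
Write $v_J$ and $e_J$ for the numbers of vertices and edges of a graph $J$, and
$\sub(J,F)$ for the number of copies of $J$ in $F$. Put
\[
 k=e_H,\qquad N=\binom n2,\qquad p=m/N,\qquad L=\log(\e/p),\qquad
 \mu_J=n^{v_J}p^{e_J}.
\]
Limits are taken as $n\to\infty$, and we always assume that $p\to0$. Positive
constants $c,C$ depend only on $H$ unless stated otherwise, and inequalities are
asserted for large $n$. For $i=1,2$, let
$\Phi_i=\min\{\mu_J:J\subseteq H,\ e_J\ge i\}$. We study
\[
 W=\frac{X_H(G(n,m))}{\E X_H(G(n,m))}-1 .
\]
Its natural scale $s$ is given by
\begin{equation}\label{eq:s}
 s^2=\sum_J\frac{\sub(J,H)^2}{\sub(J,K_n)}\Bigl(\frac{1-p}p\Bigr)^{e_J}
 \asymp\frac1{\Phi_2},
\end{equation}
where $J$ runs over the isomorphism types of subgraphs of $H$ with at least two
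edges and no isolated vertices. Thus $s\to0$ exactly when $p$ is of larger order
than the appearance threshold of $H$.

We next define the cost of a localized deviation. Let $J\subseteq H$ have at
least one edge and no isolated vertices. A \emph{profile} on $J$ consists of real
numbers $n_u\in[1,n]$ for $u\in V(J)$ and $p_e\in[p,1]$ for $e\in E(J)$ such that
\begin{equation}\label{eq:adm}
 \nu_K:=\prod_{u\in V(K)}n_u\prod_{e\in E(K)}p_e\ge1
 \qquad\text{for every }K\subseteq J .
\end{equation}
Let
\[
 \nu_e^*=\min\{\nu_K:K\subseteq J,\ e\in E(K)\},\qquad
 \cost(\nu)=\sum_{e\in E(J)}\nu_e^*\log(\e p_e/p),
\]
and, for $0<\delta\le1/p$,
\begin{equation}\label{eq:I}
 I(\delta)=\min\{\cost(\nu):\nu\text{ is a profile on some }J,\
 \nu_J\ge\delta\mu_J\}.
\end{equation}
A profile describes a random graph with vertex classes of sizes $n_u$ and edge
densities $p_e$. The number $\nu_e^*$ estimates how many edges of class $e$ lie
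in a copy of $J$, and only those edges are charged. For each of finitely many
$J$, \eqref{eq:I} is a minimization in at most $v_H+k$ real variables.

\begin{theorem}\label{thm:mdp}
Suppose that $x\to\infty$ and $\delta=xs\to0$. If $x^2=o(I(\delta))$, then for
every fixed $y>0$,
\begin{equation}\label{eq:mdp}
 \log\PP(W\ge y\delta)\sim\log\PP(W\le-y\delta)\sim-y^2x^2/2 .
\end{equation}
Conversely, if $\log\PP(W\ge y\delta)\sim-y^2x^2/2$ for every fixed $y>0$, then
$x^2=o(I(\delta))$.
\end{theorem}

\begin{theorem}\label{thm:order}
Suppose that $x\to\infty$ and $\delta=xs\le1$. Then
\[
 -\log\PP(W\ge\delta)\asymp-\log\PP(|W|\ge\delta)\asymp\min\{x^2,I(\delta)\}.
\]
\end{theorem}

\begin{remark}
Relation \eqref{eq:mdp} is the moderate deviation principle for $W/s$ at speed
$x^2$, so Theorem~\ref{thm:mdp} gives its exact range. When $p$ decays slowly,
the leading terms of \eqref{eq:s} come from the path of length two and the
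triangle, which are the two subgraphs in the rate of \citet{GGS}. At lower
densities other subgraphs can take over.
\end{remark}

\begin{remark}
Outside the Gaussian range, Theorem~\ref{thm:order} does not identify the
leading constant, and for the lower tail probability it gives only an upper
bound.
\end{remark}

For triangles the criterion takes the following form.

\begin{corollary}\label{cor:tri}
Let $H=K_3$, so that $s^2\sim6(np)^{-3}$, and let $1\ll x\ll(np)^{3/2}$. Then
\eqref{eq:mdp} holds for every $y>0$ if and only if
\begin{equation}\label{eq:tri}
 x\ll\min\bigl\{(npL)^{3/4},\ n^{1/2}p^{1/6}L^{2/3}\bigr\}.
\end{equation}
\end{corollary}

\begin{remark}
The two terms in \eqref{eq:tri} match the clique and star boundaries in
Theorem~1.1 of \citet{AOG}. Corollary~\ref{cor:tri} supplies the constant in the
exponent, and it replaces their assumption $p\ge Cn^{-1/2}(\log n)^{1/2}$ by
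$np\to\infty$.
\end{remark}

\section{A general theorem via a second-order Stein identity}\label{sec:general}

Let $\xi=(\xi_e)$ be a finite family of independent Bernoulli variables with mean
$p\le1/2$, and let $\bar p=p(1-p)$. We identify a function of $\xi$ with its
multilinear extension, so that $\partial_eg=g|_{\xi_e=1}-g|_{\xi_e=0}$. Let $X$
be a multilinear polynomial of degree at most $k$ with nonnegative coefficients.
Write $X_e=\partial_eX$ and $X_{ef}=\partial_e\partial_fX$. These are evaluated
at $\xi$ unless another argument is shown. Define
\[
 Y=X-\E X-\sum_e(\xi_e-p)\E X_e,\qquad s^2=\Var Y .
\]
With $\xi^{(u)}_e=u\xi_e+(1-u)p$, the kernel in \eqref{eq:stein} is
\[
 T_{ef}=\bar p^2\int_0^1(1-u)X_{ef}(\xi^{(u)})\,du .
\]
Sums over $e\ne f$ are over ordered pairs.

Let $\zeta_e=\xi_e+p$ and fix $\theta>0$. Call $(e,f)$ \emph{light} if
$X_e(\zeta)\le\theta$ and $X_f(\zeta)\le\theta$ after $\xi_e$ and $\xi_f$ are set
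to $1$, and \emph{heavy} otherwise. This property does not depend on $\xi_e$ or
$\xi_f$. Put
\[
 V=\sum_{e\ne f}T_{ef}\min\{X_{ef},\theta\},\qquad
 B=\sum_{(e,f)\text{ heavy}}\zeta_e\zeta_fX_{ef}(\zeta).
\]
We use two conditions, in which $j\ge2$ is an integer and $\eta,\rho,C_0>0$.
\begin{itemize}
\item[(A1)] There is an event $\cG$ with $\PP(\cG^c)\le C_0\e^{-j}$ such that
\[
 \|B\one_\cG\|_j+\|B\|_2\le C_0\eta,\qquad
 \|V\one_\cG\|_j\le s^2+C_0\eta\theta,\qquad \|V\|_2\le C_0s^2 .
\]
\item[(A2)] $\PP(V<(1-\rho)s^2)\le\e^{-j}$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $U$ be $Y$ or $-Y$.

\textup{(i)} Assume \textup{(A1)}. There are $c,C>0$, depending only on $k$ and
$C_0$, such that for $\lambda,\beta>0$ with $\lambda\theta\le c$ and
$\lambda\beta\le j/4$,
\[
 \PP(U\ge\beta)\le2\exp\Bigl\{-\lambda\beta+(1+C\eps)\frac{\lambda^2s^2}2
 +C\lambda\eta\Bigr\},\qquad\text{where }
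 \eps=\lambda\theta+\frac{1+\lambda\beta}j .
\]

\textup{(ii)} Consider a sequence of polynomials satisfying \textup{(A1)} and
\textup{(A2)} with $k$ and $C_0$ fixed. Let $x\to\infty$ and $\delta=xs$. If
$x^2/j$, $\eta/\delta$, $\theta x^2/\delta$ and $\rho$ tend to zero, then
$\log\PP(U\ge y\delta)\sim-y^2x^2/2$ for every fixed $y>0$.
\end{theorem}

\begin{remark}
Controlling a gradient through the Hessian is the idea behind the second-order
inequalities of \citet{Cha} and \citet{GS}. Here no uniform bound on the Hessian
is required. Although $Y$ is not monotone, $V$ and $B$ are nonnegative and
increasing, and this makes the conditions possible to check.
\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:pfgeneral}

In this section constants depend only on $k$ and $C_0$. We state one lemma,
deduce the theorem from it, and then prove the lemma.

\subsection{A preliminary lemma}

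For $\beta,t\ge0$, the truncated exponential function of \citet{LZ} is
\[
 \Psi(w)=\Psi_{\beta,t}(w)=
 \begin{cases}
  \e^{tw}+1,&w\le\beta,\\
  2\e^{t\beta}-\e^{t(2\beta-w)}+1,&w>\beta .
 \end{cases}
\]
Direct calculation gives
\begin{gather}
 1\le\Psi\le3\e^{t\beta},\qquad 0\le\Psi'\le t\min\{\Psi,\e^{t\beta}\},\qquad
 |\Psi''|=t\Psi'\ \text{ a.e.},\label{eq:psi1}\\
 0\le w(\Psi(w)-1)-\partial_t\Psi(w)\le2\e^{t\beta}(w-\beta)_+ .\label{eq:psi2}
\end{gather}
The last relation in \eqref{eq:psi1}, which fails for a sharp truncation, is
what makes the recursion below close.

\begin{lemma}\label{lem:rec}
If $t\theta\le c$, then
\[
 \bigl|\E\{U\Psi(U)\}-\E\{V\Psi'(U)\}\bigr|
 \le Ct\theta\,\E\{V\Psi'(U)\}+C\,\E\{B\Psi(U)\}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:general}}

(i) Let $h(t)=\E\Psi_{\beta,t}(U)$ for $0\le t\le\lambda$. By \eqref{eq:psi1},
$\|\Psi(U)\|_{j/(j-1)}\le(3\e^{\lambda\beta})^{1/j}h(t)$. Apply H\"older's
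inequality on $\cG$ and the Cauchy--Schwarz inequality on $\cG^c$. For any
$Z\ge0$ we get
\[
 \E\{Z\Psi(U)\}\le\bigl((1+C\eps)\|Z\one_\cG\|_j+C\e^{-j/4}\|Z\|_2\bigr)h(t).
\]
Hence, by (A1),
\begin{equation}\label{eq:rel}
 \E\{B\Psi(U)\}\le C\eta h(t),\qquad
 \E\{V\Psi(U)\}\le\bigl((1+C\eps)s^2+C\eta\theta\bigr)h(t).
\end{equation}
Since $\E U=0$, it follows from \eqref{eq:psi2}, Lemma~\ref{lem:rec} and
\eqref{eq:rel} that
\[
 h'(t)\le\E\{U\Psi(U)\}\le\bigl((1+C\eps)ts^2+C\eta\bigr)h(t).
\]
Integrating from $h(0)=2$ and using Markov's inequality proves (i).

(ii) Part (i) with $\beta=y\delta$ and $\lambda=yx^2/\delta$ gives, for every
fixed $y>0$,
\begin{equation}\label{eq:up}
 \PP(U\ge y\delta)\le\exp\{-(y^2/2-o(1))x^2\}.
\end{equation}
For the lower bound, fix $a>0$ and put $\lambda=ax^2/\delta$ and
$\beta=8a\delta$. By \eqref{eq:up}, $\e^{\lambda\beta}\PP(U>\beta)^{1/2}$ is
exponentially small in $x^2$. Also $\E(U-\beta)_+\le s\PP(U>\beta)^{1/2}$. Let
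$h_1=h-1$. Uniformly in $t\le\lambda$, Jensen's inequality gives
$h_1(t)\ge\E\e^{t\min\{U,\beta\}}\ge1/2$, and (A2) gives
\[
 \E\{V\Psi'(U)\}\ge(1-\rho)ts^2
 \bigl(h_1(t)-2\e^{\lambda\beta}\PP(U>\beta)-\e^{\lambda\beta-j}\bigr)
 =(1-o(1))ts^2h_1(t).
\]
By \eqref{eq:psi2}, Lemma~\ref{lem:rec} and \eqref{eq:rel},
$h_1'(t)\ge\bigl((1-o(1))ts^2-o(\delta)\bigr)h_1(t)$. Therefore
\[
 \E\{\e^{\lambda U}\one(U\le\beta)\}=h_1(\lambda)-o(1)
 \ge\exp\{(a^2/2-o(1))x^2\}.
\]
Let $0<y<a<y'$. The function $au-u^2/2$ has its unique maximum at $u=a$.
Splitting $[0,\beta]$ into finitely many short intervals and using \eqref{eq:up},
we see that the event $\{U\notin[y\delta,y'\delta]\}$ contributes a vanishing
fraction of the last expectation. Thus
\[
 \PP(U\ge y\delta)\ge\exp\{(a^2/2-ay'-o(1))x^2\}.
\]
Letting $a$ and $y'$ decrease to $y$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:rec}}

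Let $T'_{ef}=\bar p^2\int_0^1X_{ef}(\xi^{(u)})\,du$. We first prove
\eqref{eq:stein} together with
\begin{equation}\label{eq:dir}
 \bar p\sum_e\E\{\partial_eY\,\partial_eg\}
 =\sum_{e\ne f}\E\{T'_{ef}\,\partial_e\partial_fg\}.
\end{equation}
Since $X_{ef}=\partial_e\partial_fY$, both identities are linear in $Y$. So we
may take $Y=\chi_A:=\prod_{e\in A}(\xi_e-p)$ with $|A|=i\ge2$. For distinct
$e,f\in A$,
\[
 \E\{\chi_Ag\}=\bar p^2\E\{\chi_{A\setminus\{e,f\}}\partial_e\partial_fg\},\qquad
 (\partial_e\partial_f\chi_A)(\xi^{(u)})=u^{i-2}\chi_{A\setminus\{e,f\}} .
\]
The left side of \eqref{eq:dir} equals $i\E\{\chi_Ag\}$. Both identities now
follow from $\int_0^1(1-u)u^{i-2}du=1/(i(i-1))$ and $\int_0^1u^{i-2}du=1/(i-1)$.

Return to the given polynomial. The function $X_{ef}(\xi^{(u)})$ is a nonnegative
combination of terms $u^a(1-u)^b$ with $a+b\le k-2$, and $\xi^{(u)}\le\zeta$.
Hence
\begin{equation}\label{eq:TT}
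 0\le T_{ef}\le T'_{ef}\le\min\{kT_{ef},\ \bar p^2X_{ef}(\zeta)\}.
\end{equation}
If $e$ belongs to a light pair, then $X_e(\zeta)\le\theta$, and so
\begin{equation}\label{eq:row}
 \sum_{f\ne e}T'_{ef}\le\bar p\sum_{f\ne e}\zeta_fX_{ef}(\zeta)
 \le k\bar pX_e(\zeta)\le k\bar p\theta .
\end{equation}

We treat $U=Y$. For $U=-Y$, both the kernels and $\partial_e\partial_fU$ change
sign, and the estimates are the same. Put $g=\Psi(Y)$ and
\[
 \cD=\bar p\sum_e\E\{\partial_eY\,\partial_eg\}.
\]
Each product $\partial_eY\,\partial_eg$ is nonnegative, since $\Psi$ is
increasing.

\emph{Heavy pairs.} Bound $|\partial_e\partial_fg|$ by the sum of the four values
of $g$ obtained by varying $(\xi_e,\xi_f)$. We have
$\E\{\zeta_e\one(\xi_e=i)\}\ge\bar p$ for $i=0,1$. So \eqref{eq:TT} gives
\begin{equation}\label{eq:heavy}
 \sum_{e\ne f}\E\{T'_{ef}|\partial_e\partial_fg|\one(\text{heavy})\}
 \le\E\{B\Psi(Y)\}.
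\end{equation}

\emph{Light pairs.} Let $y,a,b$ be the values of $Y,\partial_eY,\partial_fY$ at
$\xi_e=\xi_f=0$, and let $d=X_{ef}$. Both $X_e$ and $\E X_e$ lie in
$[0,X_e(\zeta)]$. Hence $|a|$, $|b|$, $d$, $|\partial_eY|$ and $|\partial_fY|$
are at most $\theta$. We have
\[
 \partial_e\partial_fg=\int_0^d\Psi'(y+a+b+u)\,du
 +\int_0^a\!\!\int_0^b\Psi''(y+u+v)\,dv\,du .
\]
By \eqref{eq:psi1}, $\log\Psi'$ is $t$-Lipschitz. Also
$|ab|\le(\partial_eY)^2+(\partial_fY)^2+2\theta d$, and
$\Psi'(Y)(\partial_eY)^2\le C\partial_eY\,\partial_eg$. It follows that
\[
 |\partial_e\partial_fg-X_{ef}\Psi'(Y)|\le Ct\theta X_{ef}\Psi'(Y)
 +Ct(\partial_eY\,\partial_eg+\partial_fY\,\partial_fg).
\]
Using \eqref{eq:TT} for the first term and \eqref{eq:row} for the second,
\begin{equation}\label{eq:light}
 \sum_{e\ne f}\E\{T'_{ef}|\partial_e\partial_fg-X_{ef}\Psi'(Y)|
 \one(\text{light})\}\le Ct\theta\bigl(\E\{V\Psi'(Y)\}+\cD\bigr).
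\end{equation}

\emph{The recursion.} Substituting \eqref{eq:heavy} and \eqref{eq:light} into
\eqref{eq:dir} gives
\[
 \cD\le Ct\theta\,\cD+C\E\{V\Psi'(Y)\}+\E\{B\Psi(Y)\}.
\]
If $Ct\theta\le1/2$, then $\cD\le2C\E\{V\Psi'(Y)\}+2\E\{B\Psi(Y)\}$. Now
substitute \eqref{eq:heavy}, \eqref{eq:light} and this bound into
\eqref{eq:stein}. The heavy pairs contribute at most $t\theta B\Psi(Y)$ to
$V\Psi'(Y)$, so the lemma follows.\qed

\section{Proofs of Theorems \ref{thm:mdp} and \ref{thm:order}}\label{sec:pfmain}

Let $\xi$ be the edge indicators of $G=G(n,p)$, and let $\PP_p$ denote its law.
The letters $\alpha,\alpha'$ denote edge sets of copies of $H$ in $K_n$. For an
edge set $A$, put $\xi_A=\prod_{e\in A}\xi_e$ and $\zeta_A=\prod_{e\in A}\zeta_e$.
We apply Theorem~\ref{thm:general} to
\[
 X=\mu^{-1}\sum_\alpha\xi_\alpha,\qquad\mu=\sub(H,K_n)p^k\asymp\mu_H .
\]
If $A$ is a copy of $J$, the coefficient of $\prod_{e\in A}(\xi_e/p-1)$ in $X$ is
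$\sub(J,H)/\sub(J,K_n)$. Thus $\Var Y$ is the number $s^2$ in \eqref{eq:s}. In
statements about $G(n,p)$ alone, $m$ stands for $Np$.

\subsection{Preliminary lemmas}

Lemma~\ref{lem:verify} is proved in Appendix~\ref{app:A}, and the other three
lemmas in Section~\ref{sec:pflemmas}.

\begin{lemma}\label{lem:I}
For $\eta>0$ and $y\ge1$ with $y\eta p\le1$,
\begin{equation}\label{eq:scale}
 I(\eta)\le I(y\eta)\le y\log(\e y)I(\eta).
\end{equation}
Let $x\to\infty$, $\delta=xs\le1$ and $\Theta=\min\{x^2,I(\delta)\}$. Replacing
$p$ by $p'\in[p,2p]$ changes $I(\delta)$ by a bounded factor. Moreover,
\begin{gather}
 I(\delta)\le C\delta\Phi_2,\qquad
 I(\delta)\le CL\delta m\bigl(p+(\delta n)^{-1/2}\bigr),\label{eq:Iup}\\
 \Theta\to\infty,\qquad\Theta\le CLp^{1/3}\delta m .\label{eq:Theta}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:verify}
There is $c_*>0$ with the following property. Suppose that $0<\eta\le1$ and that
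the integer $q\to\infty$ satisfies
\begin{equation}\label{eq:S}
 q\le\min\{c_*I(\eta),\ \eta^{3/2}\Phi_2,\ \eta n^2p^{5/4}\}.
\end{equation}
Then \textup{(A1)} and \textup{(A2)} hold with $\theta=\eta/q$,
$j=\lfloor cq\rfloor$, $\rho=C\sqrt\eta$ and $C_0=C$.
\end{lemma}

\begin{lemma}\label{lem:plant}
If $s\ll\delta=O(1)$ and $I(\delta)=o(\delta m)$, then
$\PP_p(Y\ge\delta)\ge\e^{-CI(\delta)}$.
\end{lemma}

Conditioning on the number of edges would lose a factor $\sqrt m$, which matters
when $x^2=O(\log n)$. The next lemma avoids this loss.

\begin{lemma}\label{lem:transfer}
Let $s\ll\delta\le1$. There is $p'\ge p$ with $p'\sim p$ such that, for fixed
$y>0$ and $0<\eps<1/4$, for $z=y\delta$ and for either sign,
\begin{align}
 \PP(\pm W\ge z)&\le C\eps^{-1}\bigl(\PP_p(\pm Y\ge(1-2\eps)z)
 +\PP_p(\pm Y\ge2z)^{1/2}\bigr),\label{eq:tr1}\\
 \PP_{p'}(\pm Y\ge(1+2\eps)z)&\le C\eps^{-1}\bigl(\PP(\pm W\ge z)
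 +\PP(\pm W\ge2z)^{1/2}\bigr)+2\e^{-cp^{1/5}\delta m}.\label{eq:tr2}
\end{align}
In \eqref{eq:tr2}, $Y$ is defined with $p'$ in place of $p$.
\end{lemma}

\subsection{Proofs of the main results}

By \eqref{eq:Theta}, the exponent in the last term of \eqref{eq:tr2} is of larger
order than $\Theta$. If $I(\delta)=O(x^2)$, then
$I(\delta)=O(\Theta)=o(\delta m)$. We may then apply Lemma~\ref{lem:plant} at
density $p'$ and level $2\delta$. Together with Lemma~\ref{lem:I} and
\eqref{eq:tr2}, this shows that
\begin{equation}\label{eq:loc}
 I(\delta)=O(x^2)\quad\text{implies}\quad-\log\PP(W\ge\delta)\le CI(\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mdp}]
Suppose that $x^2=o(I(\delta))$. Put $\eta=\eps_n\delta$ and
$q=\lceil x^2/\eps_n\rceil$. If $\eps_n\to0$ slowly enough, then \eqref{eq:S}
holds. Its three parts follow, in order, from \eqref{eq:scale}, from
$\delta^{3/2}\Phi_2\asymp x^2\delta^{-1/2}$, and from \eqref{eq:Theta}. By
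Lemma~\ref{lem:verify} and Theorem~\ref{thm:general}(ii),
$\log\PP_p(\pm Y\ge y\delta)\sim-y^2x^2/2$ for every $y>0$. The same holds at
$p'$, where $s$ changes by a factor $1+o(1)$. Letting $\eps$ decrease to zero in
\eqref{eq:tr1} gives the upper bounds on the probabilities in \eqref{eq:mdp}.
These bounds make the square root term in \eqref{eq:tr2} negligible for small
$\eps$, so \eqref{eq:tr2} gives the lower bounds.

Conversely, suppose that $I(\delta)\le Kx^2$ along a subsequence. For fixed
$y\ge1$, \eqref{eq:scale} and \eqref{eq:loc} give
$-\log\PP(W\ge y\delta)\le CKy\log(\e y)x^2$. This is less than $y^2x^2/4$ when
$y$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Put $\eta=c_1\delta$ and $q=\lfloor c_2\Theta\rfloor$, where $c_1$ is small and
$c_2$ is small in terms of $c_1$. Then \eqref{eq:S} holds by Lemma~\ref{lem:I}.
Apply Theorem~\ref{thm:general}(i) with $\beta=\delta/2$ and
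$\lambda=j/(4\delta)$. We get
\[
 \PP_p(\pm Y\ge\delta/2)\le2\exp\{-j/8+Cj^2/x^2+Cc_1j\}\le2\e^{-j/16}.
\]
By \eqref{eq:tr1}, $\PP(|W|\ge\delta)\le\e^{-c\Theta}$.

For the lower bound, pass to a subsequence on which either $I(\delta)=O(x^2)$ or
$x^2=o(I(\delta))$. In the first case use \eqref{eq:loc}. In the second,
$\delta\to0$ by the first inequality in \eqref{eq:Iup}, and
Theorem~\ref{thm:mdp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tri}]
For the edge, the path of length two and the triangle, $\delta\mu_J$ has order
$x(n/p)^{1/2}$, $xn^{3/2}p^{1/2}$ and $x(np)^{3/2}$, respectively. Consider a
profile of cost at most $q$ with $\nu_J>q$. Then $J$ is not an edge, and
$\nu^*_{uv}=n_un_vp_{uv}$ for each edge $uv$. For the triangle,
\[
 \nu_J=\prod_e(\nu_e^*p_e)^{1/2}\le(q/L)^{3/2},
\]
because $u/\log(\e u/p)$ increases on $[p,1]$. For the path,
$\nu_J\le(2q/L)^2$ if both densities are at least $\sqrt p$, and
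$\nu_J\le qn\sqrt p$ otherwise. Under \eqref{eq:tri} and with $q=O(x^2)$, these
bounds and $q$ itself are $o(\delta\mu_J)$. Hence $x^2=o(I(\delta))$.

If $x\ge c(npL)^{3/4}$, the profile on $K_3$ with $p_e=1$ and
$n_u=\delta^{1/3}np$ has cost $O(x^2)$. If $x\ge cn^{1/2}p^{1/6}L^{2/3}$, then
$I(\delta)=O(x^2)$ by \eqref{eq:Iup}. Now apply Theorem~\ref{thm:mdp}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:I}, \ref{lem:plant} and
\ref{lem:transfer}}\label{sec:pflemmas}

\begin{proof}[Proof of Lemma \ref{lem:I}]
Increase the parameters of an optimal profile until $\nu_J\ge y\eta\mu_J$. This
is possible because $n^{v_J}\ge\mu_J/p$. Each $\nu_K$ and each $p_e$ grows by a
factor of at most $y$, which proves \eqref{eq:scale}. A profile for $p'$ is a
profile for $p$ with at most twice the cost. A profile for $p$ becomes one for
$p'$, with at most $2^k$ times the cost, when $p_e$ is replaced by
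$\max\{p_e,p'\}$. With \eqref{eq:scale}, this proves the second assertion.

Since $\Phi_2\le n^3p^2$, we have
$\Phi_1=\min\{\Phi_2,n^2p\}\ge\sqrt{\Phi_2}$, and so $\delta\Phi_1\ge cx$. Take
$J$ with $\mu_J=\Phi_2$, and let $p_e=p$ and $n_u=n\delta^{1/v_J}$. This is a
profile of cost at most $k\delta\Phi_2$. Next take the path of length two with
$p_e=1$, with leaves of size $\min\{n,(\delta n^3p^2)^{1/2}\}$ and with centre of
size $\max\{1,\delta np^2\}$. These two profiles give \eqref{eq:Iup}.

By \eqref{eq:adm}, $\nu_{K\cup K'}=\nu_K\nu_{K'}/\nu_{K\cap K'}\le\nu_K\nu_{K'}$.
Hence $\nu_J\le\prod_e\nu_e^*$, and $I(\delta)^k\ge\delta\Phi_1\to\infty$. For
the last bound, use $x^2\le C\delta^2n^3p^2$ if $\delta n\le p^{-2/3}$, and
\eqref{eq:Iup} otherwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Let $K_0$ be a large constant, and take a profile with $\nu_J\ge K_0\delta\mu_J$
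and cost $I'=I(K_0\delta)$. The constants below do not depend on $K_0$. Choose
disjoint vertex classes of sizes $\lceil n_u/(2v_H)\rceil$, $u\in V(J)$. Form
$G^+\supseteq G$ by adding edges independently, so that the density in each class
$e\in E(J)$ becomes $p_e^+=p+p_e/2$. Let $F$ be the union of the copies of $J$ in
$G^+$ that respect the classes. Let $F_e$ be its part in class $e$, and put
$\Sigma=\sum_e|F_e|\log(p_e^+/p)$.

An edge of $F_e$ lies in a copy of each $K\subseteq J$ that contains $e$, so
$\E|F_e|\le C\nu_e^*$. The number of class-respecting copies of $J$ in
$G^+\setminus G$ has mean of order $\nu_J$. By \eqref{eq:adm}, its second moment
is at most $C\nu_J^2$. By the Paley--Zygmund and Markov inequalities, the event
$\mathcal A$ that this number is at least $c\nu_J$ and that $|F|+\Sigma\le CI'$
has probability at least $c$.

Each of these copies extends to at least $cn^{v_H-v_J}$ copies of $H$ in $K_n$
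whose other edges lie outside the classes $e\in E(J)$. Those edges are
independent of $\mathcal A$. Hence
$\E\{X(G\cup F)-X(G)\mid\mathcal A\}\ge cK_0\delta$. On $\mathcal A$ the linear
part of $X$ changes by at most $k|F|/m=o(\delta)$. Also
$|\E\{Y(G)\mid\mathcal A\}|\le Cs=o(\delta)$. For large $K_0$ we get
$\E\{Y(G\cup F)\mid\mathcal A\}\ge2\delta$.

Given $G^+$, the graph $G$ retains each edge independently, and
$\PP(F\subseteq G\mid G^+)=\e^{-\Sigma}$. Therefore
\[
 s\,\PP_p(Y\ge\delta)^{1/2}\ge\E(Y-\delta)_+
 \ge\E\{\e^{-\Sigma}(Y(G\cup F)-\delta)_+\}\ge c\delta\e^{-CI'} .
\]
The lemma follows from \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Write $W_i$ for $W$ in $G(n,i)$. Deleting a uniform edge of $G(n,i)$ preserves
each copy of $H$ with probability $1-k/i$. So $W_i=\E\{W_{i-1}\mid G(n,i)\}$ for
$i>k$, and $\E\phi(W_i)$ is nonincreasing in $i$ for convex $\phi$.

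Let $M$ be the number of edges of the binomial graph, and let $u=M/\E M-1$. The
linear part of $X$ is $ku$. For $|u|\le1/2$ we have
$\E\{X\mid M\}=1+ku+O(u^2+1/m)$. Since $X=(1+W_M)\E\{X\mid M\}$,
\begin{equation}\label{eq:WY}
 W_M=(1+o(1))Y+O(u^2+1/m)\qquad\text{when }u=o(1).
\end{equation}
Note that $1/m=o(s)$. We also use, for any random variable $Z$ and any $a>0$,
\begin{equation}\label{eq:stop}
 \E(Z-a)_+\le2z\,\PP(Z\ge a)+\|Z\|_2\PP(Z\ge2z)^{1/2}.
\end{equation}

Under $\PP_p$, the event $\{m-\sqrt m\le M\le m\}$ has probability at least $c$.
By monotonicity and \eqref{eq:WY}, $\E W^2\le Cs^2$ and
\[
 \eps z\,\PP(\pm W\ge z)\le\E(\pm W-(1-\eps)z)_+\le C\,\E(\pm Y-(1-2\eps)z)_+ .
\]
Now \eqref{eq:stop} gives \eqref{eq:tr1}.

Let $u_0=p^{1/10}\sqrt\delta$ and $p'=p/(1-u_0)$. By Chernoff's bound,
$\PP_{p'}(|u|>u_0)\le2\e^{-cp^{1/5}\delta m}$. If $|u|\le u_0$, then $M\ge m$ and
$u^2=o(\delta)$. Thus
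\[
 \E(\pm W-z)_+\ge\eps z\,\PP_{p'}(\pm Y\ge(1+2\eps)z,\ |u|\le u_0),
\]
and \eqref{eq:stop} gives \eqref{eq:tr2}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:verify}}\label{app:A}

Assume \eqref{eq:S}, and let $k_1=4(v_H+k)$. With $\theta=\eta/q$ we have
\begin{equation}\label{eq:theta}
 \theta\Phi_2\ge\eta^{-1/2},\qquad\theta n^2p\ge p^{-1/4},\qquad
 \theta\Phi_1\ge1 .
\end{equation}
For an edge set $F$, let $\E_F=\E\{\,\cdot\mid F\subseteq G\}$ and
\[
 \Lambda_i(F)=\mu^{-1}\sum_{\alpha:\,|\alpha\cap F|\ge i}p^{|\alpha\setminus F|}
 \le C\sum_{J\subseteq H:\,e_J\ge i}\frac{\sub(J,F)}{\mu_J},\qquad i=1,2,
\]
where $J$ has no isolated vertices. We use two elementary facts repeatedly.
First, $\Lambda_i(F)\le C/\Phi_i$ when $|F|$ is bounded. Second, a product of
boundedly many factors $\xi_e$ or $\zeta_e$, whose indices cover a set $A$, has
$\E_F$-expectation at most $Cp^{|A\setminus F|}$.

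\begin{lemma}\label{lem:cluster}
If $c_*$ is small and $C$ is large, the decreasing event
\[
 \cG_0=\{\Lambda_1(F)\le C\eta\text{ for all }F\subseteq G\text{ with }|F|\le q\}
\]
has probability at least $1-C\e^{-q}$.
\end{lemma}

This is proved in Appendix~\ref{app:B}. The next lemma adapts the moment argument
of \citet{JOR} and \citet{HMS}. It uses the inequality of \citet{Har}: under a
product measure, an increasing and a decreasing function have nonpositive
covariance.

\begin{lemma}\label{lem:mom}
Let $Z=\sum_iP_ig_i$ be increasing, where the $P_i$ are polynomials of degree at
most $d$ with nonnegative coefficients and the $g_i\ge0$ are decreasing. Let
$\cG$ be a decreasing event. If $\E_FZ\le z$ for all $F\in\cG$ with $|F|\le dj$,
then $\|Z\one_\cG\|_j\le z$.
\end{lemma}

\begin{proof}
For $i<j$, expand $Z^i\one_\cG$ as a sum of terms $\xi_Fg$, where $F\in\cG$,
$|F|\le di$ and $g\ge0$ is decreasing. Harris's inequality under $\E_F$ gives
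$\E\{\xi_FgZ\}\le z\E\{\xi_Fg\}$. Sum these inequalities and use induction.
\end{proof}

We take $j=\lfloor cq\rfloor$, with $c$ so small that $dj\le q$ in each
application below.

\subsection{Bounds for $V$}

Let $\bar V=\sum_{e\ne f}T_{ef}X_{ef}\ge V$. Taking $g=Y$ in \eqref{eq:stein}
gives $\E\bar V=s^2$. The kernel $T_{ef}$ is a sum over $\alpha\ni e,f$ of terms
bounded by $\mu^{-1}p^2\zeta_{\alpha\setminus\{e,f\}}$, and
$X_{ef}=\mu^{-1}\sum_{\alpha'\ni e,f}\xi_{\alpha'\setminus\{e,f\}}$. So each term
of $\bar V$ involves two copies with at least two common edges. Two terms are
independent unless their copies overlap. Summing over one copy at a time, we get
\begin{equation}\label{eq:Vbar}
 \Var\bar V\le\frac C{\Phi_2^2\Phi_1},\qquad
 \E(\bar V-V)\le\frac1\theta\sum_{e\ne f}\E\{T_{ef}X_{ef}^2\}
 \le\frac C{\theta\Phi_2^2}\le C\sqrt\eta\,s^2 .
\end{equation}
In particular, $\|V\|_2\le Cs^2$.

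In $\E_FV$, the terms in which $\alpha$ meets $F$ contribute at most
$C\theta\Lambda_1(F)$. In the other terms, drop the truncation. Those in which
$\alpha'$ meets $F$ contribute at most $C\Lambda_1(F)/\Phi_2$, and the rest at
most $s^2$. Hence $\E_FV\le s^2+C\theta\Lambda_1(F)$. Since
$\min\{X_{ef},\theta\}=X_{ef}\min\{1,\theta/X_{ef}\}$, Lemma~\ref{lem:mom} gives
$\|V\one_{\cG_0}\|_j\le s^2+C\eta\theta$.

For (A2), we argue as in the proof of the inequality of \citet{Jan90}. We use the
identity
\[
 \Cov(g_1,g_2)=\bar p\sum_e\int_0^1
 \E\{(\partial_eg_1)(\xi^{(u)})\,\partial_eg_2\}\,du
\]
\citep*[see][]{BGH}, which is checked in the same way as \eqref{eq:stein}. We
have $0\le\partial_eV\le\partial_e\bar V$, and $\partial_e\bar V$ has nonnegative
coefficients. For $t\ge0$, Harris's inequality therefore gives
\[
 -\Cov(V,\e^{-tV})\le tp\sum_e\int_0^1
 \E\{(\partial_e\bar V)(\xi^{(u)})\,\partial_e\bar V\,\e^{-tV}\}\,du
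 \le2t\Var(\bar V)\,\E\e^{-tV}.
\]
Thus $\log\E\e^{-t(V-\E V)}\le t^2\Var\bar V$. By \eqref{eq:Vbar},
$\PP(V\le\E V-as^2)\le\e^{-ca^2\Phi_1}$ for $a>0$. Since $\eta\Phi_1\ge q$,
condition (A2) holds with $\rho=C\sqrt\eta$.

\subsection{Bounds for $B$ when $\eta\ge p^{k_1}$}

Let $D_\alpha=\mu^{-1}\sum_{\alpha':\,\alpha'\cap\alpha\ne\emptyset}
\zeta_{\alpha'\setminus\alpha}$. If $\alpha$ contains a heavy pair, then
$D_\alpha>2^{-k}\theta$. With $i=4k_1$, we therefore have
\[
 B\le CZ,\qquad Z=\mu^{-1}\sum_\alpha\zeta_\alpha\min\{1,D_\alpha/\theta\}^i .
\]
For $\alpha$ disjoint from $F$, write $D_\alpha=D'+D''$, where $D'$ collects the
copies $\alpha'$ that meet $F$. Then
$\min\{1,D_\alpha/\theta\}^i\le2D'/\theta+(2D''/\theta)^i$. It follows that
\[
 \E_FZ\le C\Lambda_1(F)+\frac{C\Lambda_1(F)}{\theta\Phi_1}
 +\frac C{(\theta\Phi_1)^i}\le C\Lambda_1(F)+C\eta,
\]
by \eqref{eq:theta}. Lemma~\ref{lem:mom} gives $\|B\one_{\cG_0}\|_j\le C\eta$.
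With exponent $2$ and the sure event, it gives
$\|B\|_2\le C/\Phi_1+C\eta\le C\eta$. So (A1) holds with $\cG=\cG_0$.

\subsection{Bounds for $B$ when $\eta<p^{k_1}$}

By \eqref{eq:S}, $\eta\ge n^{-2}$, so $p^{v_H+k}\ge n^{-1/2}$. Hence
$X_{ef}(\zeta)\le Cn^{-3}p^{-k}\le\theta/2$. Every heavy pair thus contains an
edge $e$ with $X_e(\zeta)>\theta/2$. We locate these edges.

For a vertex set $A$, put $d(A)=\sum_{z\notin A}\prod_{a\in A}\zeta_{az}$. For
$|A|<v_H$ and $y\notin A$, call $(A,y)$ \emph{bad} if
\[
 d(A\cup\{y\})>4p\,d(A)+np^{|A|+1}.
\]
Let $r=\lceil Cq/(np^{v_H})\rceil$, and note that $r=o(np^{v_H})$ and
$r=o(np^k)$. Fix pairs $(A_i,y_i)$, $i\le r$, with the $y_i$ distinct and outside
$A^*=\bigcup_iA_i$. Condition on the edges that meet $A^*$. The terms with
$z\in A^*$ contribute $o(np^{v_H})$ to each $d(A_i\cup\{y_i\})$. The remaining
terms, added over $i$, form a sum of independent bounded variables with mean at
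most $2p\sum_id(A_i)$. By Chernoff's bound and a union bound, some such family
consists of bad pairs with probability at most $\e^{-crnp^{v_H}}\le\e^{-q}$.

The same argument with all $A_i$ empty shows that
$S=\{y:(\emptyset,y)\text{ is bad}\}$ has size at most $Cq/(np)$, except with
probability $\e^{-q}$. Let $\cG$ be $\cG_0$ with these two exceptional events
removed, and work on $\cG$.

Call a sequence of vertices \emph{regular} if no term forms a bad pair with a set
of earlier terms. By induction, every subset $A$ of a regular sequence of length
at most $v_H$ satisfies $d(A)\le(5p)^{|A|}n$. Suppose that $(y,y')$ is regular.
Its regular extensions to a copy of $H$ have total $\zeta$-weight at most
$Cn^{v_H-2}p^{k-1}$, as one sees by adding a vertex at a time. There are at most
$Crn^{v_H-3}$ other extensions. Thus $X_{yy'}(\zeta)\le C/(n^2p)\le\theta/2$.

Consequently, an edge $yy'$ with $X_{yy'}(\zeta)>\theta/2$ either meets $S$, or
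has both $(\{y\},y')$ and $(\{y'\},y)$ bad. The edges of the second kind form a
graph whose maximum degree and matching number are less than $r$. There are at
most $2(r-1)^2$ of them. Therefore, on $\cG$,
\[
 B\le CZ_S+C(r-1)^2n^{-2}p^{-k}\le CZ_S+C\eta,\qquad
 Z_S=\mu^{-1}\sum_{\alpha:\,V(\alpha)\cap S\ne\emptyset}\zeta_\alpha .
\]
For a fixed set $S$ of size at most $Cq/(np)$, we have
$\E_FZ_S\le C|S|/n+C\Lambda_1(F)$. So $\|Z_S\one_{\cG_0}\|_j\le C\eta$ by
Lemma~\ref{lem:mom}. There are at most $\e^q$ such sets, and hence
$\|B\one_\cG\|_j\le C\eta$. Finally, there is no bad pair at all except with
probability $\e^{-c\sqrt n}$, and in that case $B=0$. Since always
$B\le Cp^{-k}$, we get $\|B\|_2\le C\eta$. This proves
Lemma~\ref{lem:verify}.\qed

\section{Proof of Lemma \ref{lem:cluster}}\label{app:B}

\subsection{A reduction and two tools}

Fix $J\subseteq H$ with no isolated vertices. We must show that, except with
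probability $C\e^{-q}$, every $F\subseteq G$ with $|F|\le q$ has
$\sub(J,F)\le C\eta\mu_J$. For a single edge this follows from \eqref{eq:S}, so
let $e_J\ge2$.

Let $\GG$ be the random graph with disjoint classes $U_u$ of size $n$, for
$u\in V(J)$, in which each pair in $U_u\times U_v$ with $uv\in E(J)$ is present
independently with probability $p$. A \emph{copy} is a tuple $z\in\prod_uU_u$
with $z_uz_v\in\GG$ for all $uv\in E(J)$. A \emph{cluster} is a nonempty set
$\cC$ of copies whose union has at most $q$ edges.

Colour the vertices of $G$ independently and uniformly by $V(J)$. For any $F$,
with probability at least $c$, a fraction at least $c$ of the embeddings of $J$
in $F$ respect the colours. So it suffices to show that, except with probability
$C\e^{-q}$, every cluster has size at most $C\eta\mu_J$. Since
$q\le c_*I(\eta)$ with $c_*$ small, this bound holds for $\cC$ as soon as
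\begin{equation}\label{eq:goal}
 \text{some profile on $J$ has }\cost(\nu)\le Cq\text{ and }\nu_J\ge|\cC|/C .
\end{equation}
Below we discard a bounded number of events of probability at most $C\e^{-q}$.

The first tool is a pointwise form of the entropy argument of \citet{FK}. Let $Z$
be uniform on $\cC$. For $A\subseteq V(J)$, let $\pi_A$ be the law of $Z_A$, and
put
\[
 \iota(A)=-\log\pi_A(Z_A),\qquad\iota(Q\mid A)=\iota(A\cup Q)-\iota(A)\ge0 .
\]
Then $\iota(V(J))=\log|\cC|$. For disjoint $A,Q$ and any kernel $\kappa\ge0$,
\begin{equation}\label{eq:kernel}
 \E_Z\{\kappa(Z_Q\mid Z_A)\e^{\iota(Q\mid A)}\}
 \le\E_Z\sum_{z_Q}\kappa(z_Q\mid Z_A).
\end{equation}
We shall bound the means of a bounded number of nonnegative functions of $Z$. By
Markov's inequality, there is a value of $Z$ at which each of them is at most $C$
times its mean. We call such a value \emph{typical}. Taking for $\kappa$ the
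conditional laws of $Z$ and the uniform laws on the supports of the $\pi_A$, we
have at a typical $Z$
\begin{equation}\label{eq:typ}
 \iota(Q\mid A)\le\iota(Q\mid A')+C\quad(A'\subseteq A),\qquad
 \iota(A)\le\log|\operatorname{supp}\pi_A|+C .
\end{equation}

The second tool is a first moment bound.

\begin{lemma}\label{lem:pois}
Consider $M$ roots, each with a family of nonempty edge sets called its
extensions. Suppose that the expected number of extensions of each root present
in $\GG$ is at most $\lambda$, where $\lambda\ge1$ and $M\e^{-\lambda}\le C$.
Except with probability $C\e^{-q}$, every collection of at most $q$ disjoint
extensions present in $\GG$, of which $y_\varrho$ belong to the root $\varrho$,
satisfies
\[
 \sum_\varrho y_\varrho\bigl(1+\log^+(y_\varrho/\lambda)\bigr)\le6q .
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=y\log(y/(\e\lambda))$. A given vector $(y_\varrho)$ occurs with
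probability at most
$\prod_\varrho\lambda^{y_\varrho}/y_\varrho!\le\exp\{-\sum_\varrho\phi(y_\varrho)\}$.
Sum over the vectors whose nonzero entries are at least $\e^3\lambda$ and for
which $\sum_\varrho\phi(y_\varrho)\ge2q$. Since $\phi(y)\ge2y$ for
$y\ge\e^3\lambda$, the total is at most
$\e^{-q}(1+2\e^{-\lambda})^M\le C\e^{-q}$. Outside this event, the displayed sum
is at most $4q+2q$.
\end{proof}

\subsection{The case $\eta<p^{k_1}$}

If $J$ is not a star, it contains a triangle or two disjoint edges. A graph with
$q$ edges has at most $Cq^{3/2}$ triangles, and $q\le\eta n^2$. Hence
\[
 |\cC|\le C(q/n^2)^{3/2}n^{v_J}\le C\eta^{3/2}p^{-k}\mu_J\le C\eta\mu_J .
\]

Let $J$ be a star with $r$ leaves. For a value $\varrho$ of the centre, let
$y_\varrho$ be its largest degree into a leaf class in the union of $\cC$. Put
$c_\varrho=1+\log^+(y_\varrho/(np))$. Here $np\ge\sqrt n$, so
Lemma~\ref{lem:pois} gives $\sum_\varrho y_\varrho c_\varrho\le6kq$. Since
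$|\cC|\le\sum_\varrho y_\varrho^r$, some $\varrho$ satisfies
$|\cC|\le ay_\varrho^r$, where $a=6kq/(y_\varrho c_\varrho)\ge1$. If $a>n$, then
$|\cC|\le Cn(q/n)^r\le C\eta\mu_J$. Otherwise give the centre size $a$, each edge
density $p_e=\max\{p,y_\varrho/n\}$, and each leaf size $y_\varrho/p_e$. This
proves \eqref{eq:goal}.

From now on $\eta\ge p^{k_1}$. Let $\gamma=1/(3k_1+3k)$. If $p>n^{-\gamma}$ and
$q<n^{5/3}$, then $|\cC|\le qn^{v_J-2}\le\eta\mu_J$. With a large constant $k_2$,
chosen in Section~\ref{sec:large}, three cases remain:
\[
 \text{(a) }p\le n^{-\gamma},\ q\le L^{k_2};\qquad
 \text{(b) }p\le n^{-\gamma},\ q>L^{k_2};\qquad
 \text{(c) }p>n^{-\gamma},\ q\ge n^{5/3}.
\]
In (a) and (b) we have $L\asymp\log n$.

\subsection{Case (a)}

This case is governed by the densest subgraphs of $H$. Their role near the
appearance threshold is known from \citet{BW}, \citet{SW} and \citet{CHMS}. The
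closure used below is of the kind introduced by \citet{SS}.

Let $d_H=\max_{K\subseteq H}e_K/v_K$ and $p=\omega n^{-1/d_H}$. For any graph $K$
put $\df(K)=v_K-e_K/d_H$, so that $\mu_K=n^{\df(K)}\omega^{e_K}$. The function
$\df$ is nonnegative on subgraphs of $H$, and its distinct values differ by at
least $1/k$. By \eqref{eq:S}, $1\le q\le\Phi_2\le\omega^k$ and
$\eta\mu_J\ge\mu_J^{1/3}$. Since $|\cC|\le q^k$, we may assume that
$\mu_J\le q^{3k}$. Then $\df(J)=0$ and $1\le\omega\le L^C$.

Call $A\subseteq V(J)$ \emph{tight} if $\df(J[A])=0$. Counting edges shows that
if $A$ and $A'$ are tight, then so are $A\cap A'$ and $A\cup A'$, and no edge
joins $A\setminus A'$ to $A'\setminus A$.

\emph{Step 1. A closure.} Starting from the empty graph, build $G_0\subseteq\GG$
by adding subgraphs with at most $2v_H$ vertices for as long as $\df(G_0)$ can be
decreased in this way. For $i\le q$, the expected number of possible sequences of
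$i$ steps is at most $(L^Cn^{-1/k})^i\le n^{-i/(2k)}$. Take
$i=\lceil2kq/\log n\rceil$. Except with probability $\e^{-q}$, the process stops
before step $i$, and then $G_0$ has at most $Cq/L$ edges.

For a copy $z$, let $A(z)=\{u:z_u\in V(G_0)\}$. Adding $z$ to $G_0$ changes $\df$
by $-\df(z\cap G_0)$. This change cannot be negative, so it is zero and $A(z)$ is
tight. Losing a constant factor in $|\cC|$, assume that $A(z)=A_0$ for all
$z\in\cC$. Adding two copies $z,z'\in\cC$ shows in the same way that
$z'\cap(G_0\cup z)$ corresponds to $J[A']$ for a tight set $A'\supseteq A_0$.

\emph{Step 2. Blocks.} Take a maximal chain of tight sets
$A_0\subset A_1\subset\dots\subset A_r=V(J)$. Let $Q_i=A_i\setminus A_{i-1}$, let
$E_i$ be the set of edges of $J[A_i]$ that meet $Q_i$, and let $R_i$ be the set
of their endpoints in $A_{i-1}$.

A tight set $A'$ that meets $Q_i$ contains $Q_i\cup R_i$. Indeed,
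$(A'\cap A_i)\cup A_{i-1}$ is tight and so equals $A_i$, and no edge joins $Q_i$
to $A_{i-1}\setminus A'$. By Step 1, two copies in $\cC$ that agree at one vertex
of $Q_i$ therefore share all edges of $E_i$, and they agree on $Q_i\cup R_i$.
Define $K_i$ recursively as the union of the graph $(Q_i\cup R_i,E_i)$ and all
$K_{i'}$ with $Q_{i'}\cap R_i\ne\emptyset$. Then $Z_{Q_i}$ determines
$Z_{V(K_i)}$.

Let $\lambda_i=n^{|Q_i|}p^{|E_i|}=\omega^{|E_i|}\ge\omega$. The number of copies
of $J[A_{i-1}]$ in $\GG$ has $q$th moment at most $(Cq^{v_H}\omega^k)^q$. To see
this, add one copy at a time and use $\mu_K\ge1$ for its intersection $K$ with
the earlier copies. So this number is at most $C\omega^C$, except with
probability $\e^{-q}$. It does not depend on the classes in $E_i$. Apply
Lemma~\ref{lem:pois} with the restrictions of these copies to $R_i$ as roots. Let
$y_i$ be the number of values of $z_{Q_i}$ among the $z\in\cC$ with
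$z_{R_i}=Z_{R_i}$, and put $c_i=1+\log^+(y_i/\lambda_i)$. By the lemma and
\eqref{eq:kernel}, at a typical $Z$,
\begin{equation}\label{eq:small}
 \ell_i:=\e^{\iota(Q_i\mid A_{i-1})}\le Cy_i,\qquad\e^{\iota(Q_i)}\le Cq/c_i .
\end{equation}

\emph{Step 3. The profile.} Order $A_0$. For $u\in A_0$ let
$n_u=\exp\iota(u\mid\text{earlier vertices})$, and let $p_e=1$ inside $A_0$. For
block $i$, start from $n_u=n$ on $Q_i$ and $p_e=p$ on $E_i$. Multiply one of
these $n_u$ by $\ell_i/\lambda_i$ if $\ell_i\le\lambda_i$, and one of these $p_e$
otherwise. All multipliers lie in $[L^{-C},L^C]$, so the parameters are in the
allowed ranges. Also $\nu_J=|\cC|$.

For $K\subseteq J$, let $K'=K\cup J[A_0]$. Then
$\nu_K\ge\nu_{K'}/\nu_{J[A_0]}$. If $\df(K')>0$, this ratio is at least
$n^{1/k}L^{-C}$. If $\df(K')=0$, then by Step 2 it is a product of some of the
numbers $\ell_i\ge1$. Thus \eqref{eq:adm} holds.

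For an edge $uv$ inside $A_0$, \eqref{eq:typ} gives
$n_un_v\le C\e^{\iota(\{u,v\})}\le Cq/L$. For $e\in E_i$, \eqref{eq:typ} and
\eqref{eq:small} give
\[
 \nu_e^*\le\nu_{K_i}\le C\e^{\iota(V(K_i))}=C\e^{\iota(Q_i)}\le Cq/c_i,\qquad
 \log(\e p_e/p)\le Cc_i .
\]
This proves \eqref{eq:goal}.

\subsection{Cases (b) and (c)}\label{sec:large}

Here $x,y$ denote vertices of $\GG$, and $\pi(x)=\pi_{\{u\}}(x)$ for $x\in U_u$.

\emph{Step 1. Approximate independence.} Let $A$ range over the edges and the
single vertices of $J$. Put $t_A=\log(q/L)$ for an edge and $t_A=\log n$ for a
vertex. Maximize $\sum_u\log n_u$ subject to $n_u\ge1$ and
$\sum_{u\in A}\log n_u\le t_A$. With all $p_e=1$, a maximizer is a profile of
cost at most $kq$. So we may assume that the maximum is less than $\log|\cC|$.

By linear programming duality, there are weights $\sigma_A\ge0$ with
$\sum_{A\ni u}\sigma_A\ge1$ for all $u$ and $\sum_A\sigma_At_A<\log|\cC|$. We may
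take $\sigma$ to be a vertex of the dual polyhedron, which depends only on $J$.
At a typical $Z$, \eqref{eq:typ} then gives
\[
 \sum_A\sigma_A\iota(A)\le\iota(V(J))+C\log L .
\]
Suppose that some $A$ with $\sigma_A>0$ contains $v$ but not $u$. Order $V(J)$
starting with $u,v$, and expand each term on the left by the chain rule. By
\eqref{eq:typ}, the left side is at least
$\iota(V(J))+\sigma_A(\iota(v)-\iota(v\mid u))-C$. Hence
$\iota(u)+\iota(v)\le\iota(\{u,v\})+C\log L$.

Let $\cM$ be the set of edges of $J$ whose endpoints are not separated by any $A$
with $\sigma_A>0$. It is a matching. We have shown that, for a constant $a$,
\begin{equation}\label{eq:indep}
 \pi(Z_u)\pi(Z_v)\ge1/(qL^a)\qquad\text{for all }uv\in E(J)\setminus\cM .
\end{equation}

\emph{Step 2. A small set of edges.} Let $\cH=\{x:\pi(x)\ge L^{-a-1}\}$, and call
its elements hubs. Then $|\cH|\le v_HL^{a+1}$. Choose $k_2$ so that
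$(v_HL^{a+1})^{v_H}\log n\le q$ in case (b). This also holds in case (c). Let
$D=\lceil4/\gamma\rceil$. In case (b), let $S$ be the set of vertices $x$ that
have $\pi(x)\ge L/q$ or have at least $D$ neighbours in $\cH$. In case (c), let
$S$ be the set of all vertices. Let $F_0$ consist of the edges of $\GG$ between
$\cH$ and $S$, together with the edges $xy$ such that
\begin{equation}\label{eq:dense}
 \pi(x),\pi(y)\ge L/q,\qquad\pi(x)\pi(y)\ge1/(qL^a).
\end{equation}
We claim that $|F_0|\le Cq/L$ for all clusters, except with probability
$C\e^{-q}$.

In case (c), the first part of $F_0$ has at most $v_Hn|\cH|\le q/L$ edges. In
case (b), fix a possible set $\cH$. The numbers $d_x$ of neighbours in $\cH$ of
the vertices $x\notin\cH$ are independent, and
\[
 \E p^{-d_x\one(d_x\ge D)/2}\le1+\sum_{i\ge D}(|\cH|\sqrt p)^i\le1+1/n .
\]
Markov's inequality and a union bound over $\cH$ give
$\sum_xd_x\one(d_x\ge D)\le Cq/L$. The other edges in the first part number at
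most $|\cH|^2+Dv_Hq/L$.

For the second part, give the weight $\lceil q\pi(x)\rceil$ to each $x$ with
$\pi(x)\ge L/q$, and weight zero to the other vertices. In both cases there are
at most $\e^{Cq}$ possible weightings. The total weight is at most $2v_Hq$, so at
most $CqL^a$ pairs have product of weights at least $q/L^a$. These include all
pairs that satisfy \eqref{eq:dense}. A fixed set of $CqL^a$ pairs contains
$i\ge q/L$ edges with probability at most $(CL^{a+1}p)^i\le\e^{-iL/2}$. Taking
for $i$ a large multiple of $q/L$ proves the claim.

\emph{Step 3. Blocks and kernels.} Let $V_0=\{u:Z_u\in\cH\}$ and
$V_1=\{u:Z_u\notin S\}$. We call $(V_0,V_1)$ the type of $Z$. The constructions
below are made for every type before a typical $Z$ is chosen. In case (c), only
types with $V_1=\emptyset$ are needed.

Let $\cM'$ be the set of edges of $\cM$ that avoid $V_0$. Partition $V(J)$ into
blocks, namely the edges of $\cM'$ and the remaining single vertices. Order the
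blocks with $V_0$ first. For a given block, let $P$ denote the union of the
earlier blocks. Let $R_u$ be the set of neighbours of $u$ in $V_0$ if $u\in V_1$,
and let $R_u=\emptyset$ otherwise. Put $R_Q=\bigcup_{u\in Q}R_u$. By
\eqref{eq:indep}, at a typical $Z$ each edge of $J$ is of one of three kinds:
\begin{enumerate}
\item[(1)] an edge of $\cM'$;
\item[(2)] an edge $uw$ with $u\in V_1$ and $w\in R_u$;
\item[(3)] an edge $uw$ between two blocks, with $u,w\notin V_1$ and
$Z_uZ_w\in F_0$.
\end{enumerate}

For $u\notin V_1$ and $x\in U_u$, define
\[
 \kappa_u(x\mid z_P)=\max\Bigl\{\frac1n,\ \frac{\deg x}{2|F_0|},\
 \max_{w\in P}\frac{\one(xz_w\in F_0)}{\deg z_w}\Bigr\},
\]
where degrees are taken in $F_0$ and $0/0=0$. For $u\in V_1$ and a tuple of hubs
$z_{R_u}$, let $\Gamma_u(z_{R_u})$ be the set of $x\in U_u\setminus\cH$ that are
adjacent to every vertex of the tuple and have fewer than $D$ neighbours in
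$\cH\cap\bigcup_{w\in R_u}U_w$. Let $\kappa_u(\cdot\mid z_P)$ be uniform on this
set, and zero if the set is empty or undefined. Every $\kappa_u$ has mass at most
$v_H+1$.

Put $g_u=1/\kappa_u(Z_u\mid Z_P)\in[1,n]$. For an edge of kind (3) with $w$
earlier than $u$, we have $g_u\le\deg Z_w$ and $g_w\le2|F_0|/\deg Z_w$. Hence
\begin{equation}\label{eq:kind3}
 g_ug_w\le2|F_0|\le Cq/L .
\end{equation}

\emph{Step 4. Two probability estimates.} For $R\subseteq V_0$ and a tuple $z$ of
hubs indexed by $R$, let $b(z)=\lceil q\pi_R(z)\rceil$. Then $\sum_zb(z)\le2q$.
Let $\lambda_u=np^{|R_u|}$. We claim that, except with probability $C\e^{-q}$,
the following hold for all clusters:
\begin{align}
 \sum_z|\Gamma_u(z)|\log\bigl(1+b(z)/\lambda_u\bigr)&\le Cq
 &&(u\in V_1),\label{eq:bud1}\\
 \sum_z\max_{\hat z}\sum_{xy\in\GG}
 \log\bigl(1+b(z)\kappa_u(x\mid\hat z)\kappa_v(y\mid\hat z)/p\bigr)&\le Cq
 &&(uv\in\cM').\label{eq:bud2}
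\end{align}
Here $z$ is indexed by $R_u$ in \eqref{eq:bud1} and by $R_u\cup R_v$ in
\eqref{eq:bud2}, and $\hat z$ ranges over the extensions of $z$ to $P$.

Fix $\cH$ and $b$. For $x\in U_u\setminus\cH$, let
$\tau_x=\log(1+\lambda_u^{-1}\sum_zb(z))$, where the sum is over the tuples all
of whose vertices are adjacent to $x$. These variables are independent, and
$\E\exp\sum_x\tau_x\le\e^{2q}$. Each $x$ lies in at most $D^{v_H}$ of the sets
$\Gamma_u(z)$, so the left side of \eqref{eq:bud1} is at most $C\sum_x\tau_x$.
There are at most $\e^{Cq}$ choices of $\cH$ and $b$. Markov's inequality and a
union bound give \eqref{eq:bud1}.

For \eqref{eq:bud2}, fix also $F_0$ and an extension $\hat z$ of each $z$.
Condition on all classes of edges other than $uv$. The kernels are then
deterministic. The variables
\[
 \tau_{xy}=\one(xy\in\GG)\log\Bigl(1+p^{-1}\sum_zb(z)
 \kappa_u(x\mid\hat z)\kappa_v(y\mid\hat z)\Bigr)
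\]
are independent, and $\E\exp\sum_{xy}\tau_{xy}\le\e^{Cq}$. For each pair $xy$, at
most $D^{2v_H}$ terms of the sum over $z$ are nonzero. So the corresponding sum
in \eqref{eq:bud2} is at most $C\sum_{xy}\tau_{xy}$. In case (b), the fixed data
have at most $\e^{Cq}$ values, because $|F_0|\le Cq/L$. In case (c), $z$ is the
empty tuple, and the two kernels are determined by the degree sequence of $F_0$
and at most $v_H$ neighbourhoods. This gives at most $\e^{Cn\log n}\le\e^q$
possibilities. Again a union bound finishes the proof of the claim.

For a block $Q$, write $b_Q=b(Z_{R_Q})$, and similarly $b_u=b(Z_{R_u})$. Since
$\pi_R(z)\le b(z)/q$, we have at a typical $Z$
\begin{align}
 \e^{\iota(Q\mid P)}&\le C\prod_{u\in Q}g_u&&\text{for every block $Q$},
 \label{eq:t1}\\
 g_u\log(1+b_u/\lambda_u)&\le Cb_u&&\text{for }u\in V_1,\label{eq:t2}\\
 \e^{\iota(Q\mid P)}\log\bigl(1+b_Q/(g_ug_vp)\bigr)&\le Cb_Q
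 &&\text{for }Q=\{u,v\}\in\cM',\label{eq:t3}\\
 \e^{\iota(Q\mid P)}&\le Cb_Q&&\text{for every block $Q$}.\label{eq:t4}
\end{align}
Indeed, \eqref{eq:t1} follows from \eqref{eq:kernel} with
$\kappa=\prod_{u\in Q}\kappa_u$. By \eqref{eq:bud1}, the ratio
$g_u\log(1+b_u/\lambda_u)/b_u$ has bounded mean on the given type, which gives
\eqref{eq:t2}. For \eqref{eq:t3}, use \eqref{eq:kernel} and \eqref{eq:bud2} with
$\kappa=\one(xy\in\GG)\,b^{-1}\log(1+b\kappa_u\kappa_v/p)$. For \eqref{eq:t4},
note that $Z_{Q\cup R_Q}$ takes at most $Cq$ values on the given type, because a
vertex outside $S$ has fewer than $D$ neighbours in $\cH$. Take for $\kappa$ the
indicator of these values divided by $b$.

\emph{Step 5. The profile.} Let $g_u^*=\min\{g_u,\max\{b_u,\lambda_u\}\}$ for
$u\in V_1$, and $g_u^*=g_u$ otherwise. By \eqref{eq:t2}, $g_u\le Cg_u^*$. For
each block put
\[
 y_Q=\min\Bigl\{\e^{\iota(Q\mid P)},\ \prod_{u\in Q}g_u^*\Bigr\}\ge1 .
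\]
By \eqref{eq:t1}, $\prod_Qy_Q\ge|\cC|/C$.

If $Q=\{u\}$, let $\ell_u=y_Q$. If $Q=\{u,v\}$, let
$p_{uv}=\max\{p,y_Q/(g_u^*g_v^*)\}$, and choose $\ell_u\in[1,g_u^*]$ and
$\ell_v\in[1,g_v^*]$ with $\ell_u\ell_vp_{uv}=y_Q$. For edges of kind (2), let
$p_{uw}=\max\{p,(\ell_u/n)^{1/|R_u|}\}$. For edges of kind (3), let $p_e=1$.
Finally, put
\[
 n_u=\ell_u\Big/\prod_{w\in R_u}p_{uw}\in[1,n].
\]
The vertices of a block $Q$, its edge if it has one, and its edges of kind (2) to
$R_Q$ contribute the factor $y_Q$ to $\nu_J$. They contribute a factor at least
$1$ to every $\nu_K$. So \eqref{eq:adm} holds and $\nu_J\ge|\cC|/C$.

It remains to bound the cost. Edges of kind (3) cost at most $Cq$ by
\eqref{eq:kind3}. For $R\subseteq V_0$, \eqref{eq:typ} gives
$\prod_{w\in R}n_w\le C\e^{\iota(R)}$. It also gives
$\e^{\iota(R)}\le C\prod_{w\in R}\pi(Z_w)^{-1}\le Cq$. Hence
\begin{equation}\label{eq:hubs}
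 b(Z_R)\prod_{w\in R}n_w\le Cq .
\end{equation}
Let $K_Q$ be the graph on $Q\cup R_Q$ formed by the edges of kinds (1) and (2)
that belong to $Q$. Then $\nu_{K_Q}=y_Q\prod_{w\in R_Q}n_w\le Cq$, by
\eqref{eq:t4} and \eqref{eq:hubs}. So $\nu_e^*\le Cq$ for all edges of these two
kinds.

For an edge $Q=\{u,v\}$ of kind (1), \eqref{eq:t4} gives
$p_{uv}/p\le C(1+b_Q/(g_ug_vp))$. By \eqref{eq:t3} and \eqref{eq:hubs},
$\nu_{K_Q}\log(p_{uv}/p)\le Cq$. For an edge $uw$ of kind (2), use the star from
$u$ to $R_u$. By \eqref{eq:t2} and \eqref{eq:hubs},
\[
 \nu_{uw}^*\log\frac{p_{uw}}p
 \le\ell_u\log^+\Bigl(\frac{\ell_u}{\lambda_u}\Bigr)\prod_{w'\in R_u}n_{w'}
 \le g_u\log\Bigl(1+\frac{b_u}{\lambda_u}\Bigr)\prod_{w'\in R_u}n_{w'}\le Cq .
\]
This proves \eqref{eq:goal}, and with it Lemma~\ref{lem:cluster}.\qed

\end{document}
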